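# Rectangles into squares without walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rinot proved that the successor of every singular cardinal $\lambda$ carries a map transforming rectangles into squares. Using theorems of Eisworth, he deduced that $\lambda^+\nrightarrow[\lambda^+]^2_\theta$ is equivalent to $\mathrm{Pr}_1(\lambda^+,\lambda^+,\theta,\operatorname{cf}\lambda)$. We give one short proof of Rinot's theorems and of the two transformation theorems of Eisworth that he uses. It treats all cofinalities at once and uses no walks on ordinals, no elementary submodels and no quoted club-guessing theorem. Beyond basic facts about stationary sets, it quotes only the existence of a scale.

## 1. Introduction

We work in ZFC. Throughout, $\lambda$ is a singular cardinal and $\nu=\operatorname{cf}\lambda$. For sets of ordinals, write $A\circledast B=\{(\alpha,\beta)\in A\times B:\alpha<\beta\}$ and $[A]^2=A\circledast A$. Write $a<b$ if every element of $a$ is below every element of $b$. Let $E_{>\kappa}=\{\epsilon<\lambda^+:\operatorname{cf}\epsilon>\kappa\}$.

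Each of the following statements asserts the existence of a colouring $F:[\lambda^+]^2\to\theta$ with the indicated property.

- $\lambda^+\nrightarrow[\lambda^+]^2_\theta$: $F$ maps $[A]^2$ onto $\theta$ for every cofinal $A\subseteq\lambda^+$.
- $\lambda^+\nrightarrow[\lambda^+;\lambda^+]^2_\theta$: $F$ maps $A\circledast B$ onto $\theta$ for all cofinal $A,B\subseteq\lambda^+$.
- $\mathrm{Pr}_1(\lambda^+,\lambda^+,\theta,\nu)$: for each $\xi<\theta$, every family of $\lambda^+$ pairwise disjoint subsets of $\lambda^+$, each of size $<\nu$, has members $a<b$ with $F[a\times b]=\{\xi\}$.

### Known results

The main results of Rinot [5] are the following.

**Theorem A.** *There is a map $\mathbf t:[\lambda^+]^2\to[\lambda^+]^2$ such that:*

1. *if $\mathbf t(\alpha,\beta)=(\alpha^*,\beta^*)$, then $\alpha^*\le\alpha<\beta^*\le\beta$;*
2. *for all cofinal $A,B\subseteq\lambda^+$ and all $\kappa<\lambda$, there is a stationary $S\subseteq E_{>\kappa}$ with $\mathbf t[A\circledast B]\supseteq[S]^2$.*

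**Theorem B.** *For every $\theta\le\lambda^+$, the three colouring statements above are equivalent.*

Rinot's proof of Theorem A splits into two cases. For $\nu>\omega$ it uses a club-guessing theorem of Shelah [9] and minimal walks along a specially constructed $C$-sequence. For $\nu=\omega$ it uses Eisworth's off-center club guessing [1] and generalized walks. Both cases also use a scale, chains of elementary submodels and Baumgartner's lemma on Skolem hulls. Theorem B is then obtained by composing $\mathbf t$ with two transformations of Eisworth [2, 3], which have separate proofs using the same machinery.

Rinot and Zhang [6] denote the combined result by $\mathrm P\ell_1(\lambda^+,\nu,\nu)$. They construct further transformations, also using walks, from hypotheses such as square or a nonreflecting stationary set [6, 7]. For arbitrary singular $\lambda$ they refer to the Eisworth–Rinot argument, which is the simplest previous proof known to me.

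### What is new

The contribution of this paper is a new and much shorter proof of the combined result, stated next.

A *block* is a nonempty subset of $\lambda^+$ of size $<\nu$. A family $\mathcal A$ of blocks is *unbounded* if $\{\min a:a\in\mathcal A\}$ is cofinal in $\lambda^+$. Any family of $\lambda^+$ pairwise disjoint blocks is unbounded.

**Main Theorem.** *There are maps $\mathbf t:[\lambda^+]^2\to[\lambda^+]^2$ and $d:[\lambda^+]^2\to\nu$ such that:*

1. *if $\mathbf t(\alpha,\beta)=(\alpha^*,\beta^*)$, then $\alpha^*\le\alpha<\beta^*\le\beta$;*
2. *for all unbounded families $\mathcal A,\mathcal B$ of blocks and all $\kappa<\lambda$, there is a stationary $S\subseteq E_{>\kappa}$ with the following property. For all $\gamma<\epsilon$ in $S$ and all $\tau<\nu$, there are $a\in\mathcal A$ and $b\in\mathcal B$ with*
$$a<b,\qquad \mathbf t[a\times b]=\{(\gamma,\epsilon)\},\qquad d[a\times b]=\{\tau\}.$$

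**Deduction of Theorems A and B.** Theorem A is the case in which all blocks are singletons. If $F$ witnesses $\lambda^+\nrightarrow[\lambda^+]^2_\theta$, then $F$ maps $[S]^2$ onto $\theta$ for every stationary $S$. Hence $F\circ\mathbf t$ witnesses both $\lambda^+\nrightarrow[\lambda^+;\lambda^+]^2_\theta$ and $\mathrm{Pr}_1(\lambda^+,\lambda^+,\theta,\nu)$. The two converse implications follow by taking $A=B$ and by taking singletons, respectively. ∎

The case $\mathcal A=\mathcal B$ also contains the transformation theorems of [2] and [3].

The new idea is to replace the walks from $\beta$ by small hulls $H_i(\beta)$, for $i<\nu$, that are *nested*: if $\alpha<\beta$, then $H_i(\alpha)\subseteq H_i(\beta)$ for all large $i$. The main technical work in [5] is to make the lower traces of two walks have the same maximum. Here an inequality suffices, and nesting gives it immediately, for blocks as well as for points. The hulls need not be closed sets of ordinals, and they need only catch a single suitable point of a given club. This can be arranged directly, in the same way for every cofinality.

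## 2. Nested hulls

For functions on $\nu$, write $f<^*g$ if $f(i)<g(i)$ for all sufficiently large $i<\nu$. We use the following standard theorem, as the earlier proofs do.

**Existence of scales** (Shelah [9, Chapter II, §1]). *There are an increasing sequence $\langle\lambda_i:i<\nu\rangle$ of regular cardinals with supremum $\lambda$ and a $<^*$-increasing sequence $\langle f_\alpha:\alpha<\lambda^+\rangle$ that is cofinal in $(\prod_{i<\nu}\lambda_i,<^*)$.*

Fix such sequences. By restricting to a cofinal set of coordinates, we may assume that
$$\lambda_j>\nu+\sup_{i<j}\lambda_i\qquad\text{for all }j<\nu. \tag{1}$$

Clauses (a) and (b) below are familiar from transitive covering matrices (see [8]). Clause (c) is a weak form of club guessing, and we prove it by Shelah's method of shrinking clubs until certain ordinals stabilize. The idea of letting the size of the guessing sets grow with the index comes from [1, 4].

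**Lemma 1.** *There are sets $H_i(\beta)$, for $i<\nu$ and $\beta<\lambda^+$, such that:*

- **(a)** *$\beta\in H_i(\beta)\subseteq\beta+1$ and $|H_i(\beta)|\le\lambda_i$;*
- **(b)** *if $\alpha<\beta$, then $H_i(\alpha)\subseteq H_i(\beta)$ for all sufficiently large $i$;*
- **(c)** *for every club $D\subseteq\lambda^+$ there is $\delta<\lambda^+$ such that, for every $i<\nu$, the set $H_i(\delta)\cap D$ contains an ordinal of cofinality $>\lambda_i$.*

*Proof.* Write each $\gamma<\lambda^+$ as an increasing union $\bigcup_{i<\nu}P_i(\gamma)$, where $|P_i(\gamma)|\le\lambda_i$, and where $P_i(\gamma)$ is cofinal in $\gamma$ whenever $\operatorname{cf}\gamma\le\lambda_i$. (A cofinal subset of a successor ordinal contains its predecessor.)

For a family $\mathcal E$ of at most $\nu$ clubs of $\lambda^+$, let $H_i^{\mathcal E}(\beta)$ be the least set $H$ such that $\beta\in H$ and
$$\gamma\in H\ \Longrightarrow\ P_i(\gamma)\cup\{\sup(E\cap\gamma):E\in\mathcal E\}\subseteq H .$$
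These sets satisfy (a). They satisfy (b) because $\alpha\in P_i(\beta)$ implies $H_i^{\mathcal E}(\alpha)\subseteq H_i^{\mathcal E}(\beta)$, by minimality. We show that (c) holds for some $\mathcal E$.

Suppose not. Recursively, for $\xi<\nu^+$, choose a club $D_\xi$ witnessing the failure of (c) for $\mathcal E_\xi=\{D_{\xi'}:\xi'<\xi\}$. The intersection of all the $D_\xi$ is a club, so for each $i<\nu$ it contains some $\gamma_i$ of cofinality $\lambda_i^+$. Put
$$\delta=\sup_{i<\nu}\gamma_i,\qquad \epsilon_i^\xi=\min\bigl(H_i^{\mathcal E_\xi}(\delta)\setminus\gamma_i\bigr).$$
The hulls grow with $\xi$, so each of the $\nu$ sequences $\langle\epsilon_i^\xi:\xi<\nu^+\rangle$ is nonincreasing and hence eventually constant. Fix $\xi<\nu^+$ such that $\epsilon_i^\xi=\epsilon_i^{\xi+1}$ for all $i$.

We claim that, for every $i$, the ordinal $\epsilon=\epsilon_i^\xi$ lies in $D_\xi$ and has cofinality $>\lambda_i$. Since $\epsilon\in H_i^{\mathcal E_\xi}(\delta)$, this will contradict the choice of $D_\xi$.

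The claim is clear if $\epsilon=\gamma_i$. Otherwise $H=H_i^{\mathcal E_{\xi+1}}(\delta)$ contains $\epsilon$ and misses the nonempty interval $[\gamma_i,\epsilon)$. Thus $P_i(\epsilon)$, being a subset of $H$, is not cofinal in $\epsilon$. So $\operatorname{cf}\epsilon>\lambda_i$. Also, since $\gamma_i\in D_\xi$,
$$\sup(D_\xi\cap\epsilon)\in H\cap[\gamma_i,\epsilon]=\{\epsilon\}.$$
As $D_\xi$ is closed, $\epsilon\in D_\xi$. ∎

## 3. The scale colouring

The next lemma is a form of Shelah's colouring theorem for scales [9, Chapter II, §4]; compare [3]. We give a direct proof.

**Lemma 2.** *There is $c:[\lambda^+]^2\to\nu\times\nu$ with the following property. For every unbounded family $\mathcal A$ of blocks there is an ordinal $\zeta(\mathcal A)<\lambda^+$ such that, for every block $b$ with $\min b>\zeta(\mathcal A)$ and every $p\in\nu\times\nu$, some $a\in\mathcal A$ satisfies $a\subseteq\zeta(\mathcal A)$ and $c[a\times b]=\{p\}$.*

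*Proof.* Let $\psi:\nu\to\nu\times\nu$ take each value cofinally often. For $\alpha<\beta$ put
$$c(\alpha,\beta)=\psi\bigl(\sup\{i<\nu:f_\alpha(i)\ge f_\beta(i)\}\bigr).$$
For a block $a$, let $f_a(i)=\min_{\alpha\in a}f_\alpha(i)$. Since $\nu$ is regular and $|a|<\nu$, we have $f_\gamma<^*f_a$ whenever $\gamma<\min a$.

Let $\mathcal A$ be unbounded, so that $\{f_a:a\in\mathcal A\}$ is $<^*$-cofinal in $\prod_i\lambda_i$. There is $i_0<\nu$ such that $\{f_a(i):a\in\mathcal A\}$ is cofinal in $\lambda_i$ for all $i\ge i_0$. Otherwise some member of the product would bound these sets at cofinally many coordinates, and no $f_a$ would dominate it.

For each $i\ge i_0$, choose $\mathcal A_i\subseteq\mathcal A$ of size $\lambda_i$ with $\sup_{a\in\mathcal A_i}f_a(i)=\lambda_i$. Let $X_i=\bigcup\mathcal A_i$, so that $|X_i|\le\lambda_i$. By (1) and the regularity of $\lambda_j$,
$$g(j):=\sup\{f_\alpha(j):\alpha\in X_i\text{ for some }i\in[i_0,j)\}<\lambda_j .$$
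Choose $\zeta=\zeta(\mathcal A)<\lambda^+$ with $\bigcup_iX_i\subseteq\zeta$ and $g<^*f_\zeta$.

Given $b$ and $p$ as in the statement, we have $g<^*f_b$. Choose $i\ge i_0$ such that $\psi(i)=p$ and $g(j)<f_b(j)$ for all $j>i$. Since $|b|<\lambda_i$, there is $a\in\mathcal A_i$ with $f_a(i)>\sup_{\beta\in b}f_\beta(i)$. Then $a\subseteq\zeta$, and for all $\alpha\in a$ and $\beta\in b$,
$$f_\alpha(i)>f_\beta(i),\qquad f_\alpha(j)\le g(j)<f_\beta(j)\quad\text{for all }j>i.$$
Hence $c(\alpha,\beta)=\psi(i)=p$. ∎

## 4. Proof of the Main Theorem

Fix hulls as in Lemma 1 and a colouring $c$ as in Lemma 2. Put
$$\ell_i(\epsilon,\beta)=\sup\{\xi+1:\xi\in H_i(\beta)\cap\epsilon\}\le\epsilon .$$
The set $H_i(\beta)$ misses the interval $[\ell_i(\epsilon,\beta),\epsilon)$. Therefore, if $\epsilon\in H_i(\beta)$ and $\ell_i(\epsilon,\beta)\le\xi\le\epsilon$, then
$$\min(H_i(\beta)\setminus\xi)=\epsilon\quad\text{and}\quad \ell_i(\xi,\beta)=\ell_i(\epsilon,\beta). \tag{2}$$

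**The transformation.** Given $\alpha<\beta<\lambda^+$, write $c(\alpha,\beta)=(i,\tau)$. Set $d(\alpha,\beta)=\tau$ and $\mathbf t(\alpha,\beta)=(\alpha^*,\beta^*)$, where
$$\alpha^*=\min\bigl(H_i(\alpha)\setminus\ell_i(\alpha,\beta)\bigr),\qquad \beta^*=\min\bigl(H_i(\beta)\setminus(\alpha+1)\bigr).$$
Since $\alpha\in H_i(\alpha)$ and $\beta\in H_i(\beta)$, both minima exist and $\alpha^*\le\alpha<\beta^*\le\beta$. This proves clause 1.

(The formula for $\beta^*$ has the shape of Todorcevic's square-bracket operation on $\omega_1$ [10]. The formula for $\alpha^*$ adapts Eisworth's idea of using the lower trace of one walk as the target of another [2].)

For clause 2, fix $\mathcal A$, $\mathcal B$ and $\kappa$. Say that a pair $(a,b)\in\mathcal A\times\mathcal B$ *fits* a quadruple $(\epsilon,i,\eta,\eta')$ if, for all $\alpha\in a$ and $\beta\in b$,
$$\epsilon\in H_i(\alpha)\cap H_i(\beta)\quad\text{and}\quad \ell_i(\epsilon,\alpha)\le\eta\le\ell_i(\epsilon,\beta)\le\eta'<\epsilon<\alpha<\beta. \tag{3}$$
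Call the quadruple *good* if the first coordinates $a$ of the pairs that fit it form an unbounded family.

**Step 1: stationarily many $\epsilon\in E_{>\kappa}$ are the first entry of a good quadruple.**

Let $D\subseteq\lambda^+$ be a club. By Lemma 1(c), fix $\delta<\lambda^+$ and, for each $i<\nu$, an ordinal $\epsilon_i\in H_i(\delta)\cap D$ with $\operatorname{cf}\epsilon_i>\lambda_i$.

Take any $a\in\mathcal A$ with $\min a>\delta$, and choose $b\in\mathcal B$ with $a<b$. Since $|a\times b|<\nu$, Lemma 1(b) gives a single $i<\nu$ such that $\lambda_i\ge\kappa$ and
$$H_i(\delta)\subseteq H_i(\alpha)\subseteq H_i(\beta)\qquad\text{for all }\alpha\in a,\ \beta\in b .$$
Put
$$\eta=\sup_{\alpha\in a}\ell_i(\epsilon_i,\alpha),\qquad \eta'=\sup_{\beta\in b}\ell_i(\epsilon_i,\beta).$$
The first inclusion puts $\epsilon_i$ in all these hulls. The second gives $\eta\le\ell_i(\epsilon_i,\beta)$ for all $\beta\in b$. Since $|\bigcup_{\beta\in b}H_i(\beta)|\le\lambda_i<\operatorname{cf}\epsilon_i$, we also have $\eta'<\epsilon_i\le\delta$. Thus $(a,b)$ fits $(\epsilon_i,i,\eta,\eta')$.

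As $a$ varies, at most $\lambda$ quadruples arise, because $i<\nu$ and $\eta,\eta'<\delta$. By the regularity of $\lambda^+$, one of them arises from an unbounded family of $a$'s, and so is good. Its first entry lies in $D\cap E_{>\kappa}$, as required.

**Step 2: the square.**

By Step 1 and Fodor's lemma, there are a stationary $T\subseteq E_{>\kappa}$ and a fixed triple $(i,\eta,\eta')$ such that $(\gamma,i,\eta,\eta')$ is good for every $\gamma\in T$. For $\gamma\in T$, let $\mathcal A^\gamma$ be the unbounded family of first coordinates of pairs that fit this quadruple. The set
$$S=\{\epsilon\in T:\zeta(\mathcal A^\gamma)<\epsilon\text{ for all }\gamma\in T\cap\epsilon\}$$
is the intersection of $T$ with a club, so it is stationary.

Let $\gamma<\epsilon$ be in $S$, and let $\tau<\nu$. Let $b$ be the second coordinate of any pair that fits $(\epsilon,i,\eta,\eta')$. Then $\zeta(\mathcal A^\gamma)<\epsilon<\min b$. By Lemma 2 there is $a\in\mathcal A^\gamma$ with $a\subseteq\epsilon$ and $c[a\times b]=\{(i,\tau)\}$. In particular, $a<b$ and $d[a\times b]=\{\tau\}$.

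Fix $\alpha\in a$ and $\beta\in b$. By (3), used for $a$ at $\gamma$ and for $b$ at $\epsilon$, we have $\gamma\in H_i(\alpha)$, $\epsilon\in H_i(\beta)$ and
$$\ell_i(\gamma,\alpha)\le\eta\le\ell_i(\epsilon,\beta)\le\eta'<\gamma<\alpha<\epsilon<\beta .$$
Applying (2) to $\epsilon\in H_i(\beta)$, with $\xi=\alpha+1$ and with $\xi=\alpha$, gives
$$\beta^*=\epsilon\quad\text{and}\quad\ell_i(\alpha,\beta)=\ell_i(\epsilon,\beta).$$
So $\ell_i(\gamma,\alpha)\le\ell_i(\alpha,\beta)<\gamma$. Applying (2) to $\gamma\in H_i(\alpha)$, with $\xi=\ell_i(\alpha,\beta)$, gives $\alpha^*=\gamma$. Hence $\mathbf t[a\times b]=\{(\gamma,\epsilon)\}$. ∎
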